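\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf When Is an Integral Discriminant Hypergeometric?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morozov and Shakirov conjectured that the integral $J_{n|r}=\int e^{-S}d^nx$, where $S$ is a form of degree $r$ in $n$ variables, is a hypergeometric function of the invariants of $S$. They named $J_{2|6}$, $J_{4|3}$ and $J_{3|4}$ as the next cases to test. We express $J_{2|6}$ and $J_{4|3}$ as explicit hypergeometric series in the classical invariants. We then show that these complete the list: for $r\ge3$, a formula in primary invariants exists exactly when $n|r$ is $2|3$, $2|4$, $2|5$, $2|6$, $3|3$ or $4|3$. For binary forms of degree at least $7$ we exclude a hypergeometric formula in any algebraically independent polynomial invariants.
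\end{abstract}

\tableofcontents

\section{Introduction}

A Gaussian integral depends on its quadratic form through a single invariant, the determinant. For a form $S$ of degree $r\ge3$ in $n\ge2$ variables, the \emph{integral discriminant}
\[
J_{n|r}(S)=\int e^{-S(x_1,\dots,x_n)}\,d^nx
\]
is still $SL(n)$-invariant, but there are now $d+1$ independent invariants, where $d=\binom{n+r-1}{r}-n^2$. Different contours give different solutions of one system of linear differential equations, the Ward identities. These solutions are called \emph{branches}.

Morozov and Shakirov \cite{MS} solved the Ward identities for $n|r=2|3,\ 2|4,\ 2|5,\ 3|3$. In each case they found a branch of the form
\begin{equation}\label{format}
J=K_0^{-n/(rw_0)}\sum_{k\in\Z_{\ge0}^d}c(k)\,z_1^{k_1}\cdots z_d^{k_d},
\qquad z_j=\frac{K_j^{a_j}}{K_0^{b_j}} .
\end{equation}
Here $K_0,\dots,K_d$ are algebraically independent homogeneous polynomial invariants of degrees $w_0,\dots,w_d$, and $a_j,b_j$ are positive integers with $a_jw_j=b_jw_0$. We call (\ref{format}) a \emph{hypergeometric formula} if the following hold.
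\begin{itemize}
\item The series converges near $z=0$, and $c(0)\ne0$.
\item The Ward identities hold at every $S$ with $K_0(S)\ne0$ and $z(S)$ small.
\item For each $j$ there are nonzero polynomials $P_j,Q_j$ with $P_j(k)\,c(k+e_j)=Q_j(k)\,c(k)$, where $e_j$ is the $j$-th unit vector. This covers all the usual ratios of $\Gamma$-functions.
\end{itemize}
In the examples of \cite{MS} the $K_j$ are moreover \emph{primary} invariants: the ring of all invariants is a finite module over $\C[K_0,\dots,K_d]$.

It was conjectured in \cite{MS} that $J_{n|r}$ is always hypergeometric in the invariants, and the same expectation is stated in \cite{MS2}. In other variables much is known. The integral is $A$-hypergeometric in the coefficients of $S$ \cite{St}, and for $n=2$ it is a Lauricella function of the roots \cite{DM}. The Ward identities form a tautological system, whose rank is computed in \cite{BHLSY,GRSSW}. Some period formulas can be lifted from slices of the space of coefficients, at the cost of radicals \cite{LSp}. The branches of $J_{2|6}$ and $J_{4|3}$ uniformize the corresponding moduli spaces by complex balls \cite{DM,ACT}. To our knowledge, however, no formula (\ref{format}) has been found beyond the four cases above.

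We prove three statements.

\paragraph{Theorem 1.} \emph{$J_{4|3}$ and $J_{2|6}$ have hypergeometric formulas in primary invariants, namely (\ref{J43}) and (\ref{J26}) below.}

\paragraph{Theorem 2.} \emph{For $r\ge3$, a hypergeometric formula in primary invariants exists if and only if}
\begin{equation}\label{list}
n|r\ \in\ \{\,2|3,\ \ 2|4,\ \ 2|5,\ \ 2|6,\ \ 3|3,\ \ 4|3\,\}.
\end{equation}

\paragraph{Theorem 3.} \emph{For $r\ge7$, $J_{2|r}$ has no hypergeometric formula, whether or not the invariants are primary.}

\bigskip
Thus the conjecture, read in the form (\ref{format}) of its examples, is false. Of its three proposed tests, two succeed, and the third fails for every choice of primary invariants. Theorem 1 is obtained by the method of \cite{MS}, which is to rewrite Ward identities in terms of invariants. Theorems 2 and 3 use Hodge theory.

\section{Ward identities}

\paragraph{Branches and correlators.} Let $V_k$ be the space of forms of degree $k$. For $f\in V_r$, let $\partial_f$ be the derivative with respect to $S$ in the direction $f$. A branch is a holomorphic function $J$ on an open subset of $V_r$ which is killed by the Lie algebra of $SL(n)$, is homogeneous of degree $-n/r$, and satisfies $\partial_f\partial_gJ=\partial_{f'}\partial_{g'}J$ for all monomials with $fg=f'g'$. The correlators
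\[
\av{f_1\cdots f_k}=(-1)^k\,\partial_{f_1}\cdots\partial_{f_k}J
\]
are then well-defined linear functionals on $V_{kr}$. Differentiating the first order equations gives
\begin{equation}\label{ward}
\av{\partial_i\phi}=\av{\phi\,\partial_iS},\qquad \deg\phi\equiv1\pmod r .
\end{equation}

\paragraph{Periods.} Put $\omega=d^nx/dS$. The integral of $\omega$ over a compact cycle in $\{S=1\}$ is a branch, since it equals the integral of $d^nx/\big(2\pi i(S-1)\big)$ over a tube.

Suppose that $S$ is nonsingular. Its Jacobian ring $R=\C[x]/(\partial_1S,\dots,\partial_nS)$ has top degree $\sigma=n(r-2)$, and the pairings $R_b\times R_{\sigma-b}\to R_\sigma\cong\C$ are perfect. For $0\le a<r$, the forms $A\omega$ with $\deg A\equiv a\pmod r$ span a subspace $H_a$ of $H^{n-1}(\{S=1\})$. We use Griffiths' description of it \cite{Gri,CT}. The space $H_a$ is a polarized complex variation of Hodge structure with graded pieces $R_a,R_{a+r},\dots$, and $\partial_f$ acts on these pieces as multiplication by $f$, up to nonzero constants. It is the eigenspace on which $x\mapsto\zeta x$, $\zeta^r=1$, acts by $\zeta^{a+n}$. So the local systems $H_a$ and $H_0$ are Galois conjugate when $\gcd(a+n,r)=\gcd(n,r)$.

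The derivatives of $\omega$ span $H_0$. By (\ref{ward}), all correlators are determined by those of a basis of $\bigoplus_kR_{kr}$. Hence the branches near $S$ are exactly the periods of $\omega$, and they form the dual space of $H_0$. This is a special case of \cite{BHLSY,GRSSW}.

\paragraph{Two tools.} We need the following theorems of Deligne \cite[1.12, 1.13]{De} and Green \cite[Theorem 2]{Gr}.
\begin{itemize}
\item[(D)] A polarized complex variation of Hodge structure on a smooth quasi-projective variety is a direct sum of variations with irreducible monodromy. An irreducible local system carries at most one such structure, up to renumbering of the filtration.
\item[(G)] If a subspace $W\subset V_r$ has codimension $c$ and no base point, then $W\cdot V_c=V_{r+c}$.
\end{itemize}
In a decomposition (D) of $H_0$, the top Hodge line $\C\omega$ lies in one summand, and so do its derivatives. Therefore the monodromy group $\Gamma$ of $H_0$ is irreducible. The same argument on a finite cover shows that \emph{every subgroup of finite index in $\Gamma$ is irreducible}.

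\section{Integral discriminants}

\subsection{The case of $J_{4|3}$}

A general cubic in four variables has a Sylvester form
\[
S=a_1\ell_1^3+\dots+a_5\ell_5^3,\qquad \ell_1+\dots+\ell_5=0 .
\]

\paragraph{Invariants.} The classical facts used here can be found in \cite{DvG}. Let $\sigma_k$ be the elementary symmetric functions of the $a_i$. Salmon's primary invariants are
\[
I_8=\sigma_4^2-4\sigma_3\sigma_5,\quad I_{16}=\sigma_1\sigma_5^3,\quad
I_{24}=\sigma_4\sigma_5^4,\quad I_{32}=\sigma_2\sigma_5^6,\quad I_{40}=\sigma_5^8 .
\]
They generate the invariants of degree divisible by $8$. The arguments of our series are
\[
z_1=\frac{I_8^2-64I_{16}}{4I_8^2},\qquad z_2=-\frac{64I_{24}}{I_8^3},\qquad
z_3=\frac{32(8I_{32}+I_8I_{24})}{I_8^4},\qquad z_4=\frac{2048I_{40}}{I_8^5}.
\]
The discriminant locus is $z_1^2=4z_3$, and the point $z=0$ represents the strictly semistable cubics.

Put $b_i=1/a_i$, and define symmetric functions $\alpha,\beta,p,q,s$ by completing a square:
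\begin{equation}\label{square}
\prod_{i=1}^5(t-b_i)=t\,(t^2+\alpha t+\beta)^2-(pt^2+qt+s).
\end{equation}
The Satake sextic of a genus two curve has a similar presentation \cite{MaSh}. If $\tau_k=\sigma_{5-k}/\sigma_5$ are the elementary symmetric functions of the $b_i$, then
\[
\alpha=-\tfrac12\tau_1,\qquad \beta=\tfrac12\tau_2-\tfrac18\tau_1^2,\qquad
p=\tau_3-\tau_1\beta,\qquad q=\beta^2-\tau_4,\qquad s=\tau_5 .
\]
Substitution gives
\begin{equation}\label{zs}
I_8=-\frac{8\beta}{s^2},\qquad z_1=\frac{q}{4\beta^2},\qquad z_2=-\frac{\alpha s}{4\beta^3},\qquad
z_3=\frac{ps}{16\beta^4},\qquad z_4=-\frac{s^2}{16\beta^5}.
\end{equation}

\paragraph{Integral discriminant.} We first show that some branch is regular at $z=0$. The form $S_0=x_1x_2x_3+x_4^3$ is strictly semistable and has a closed orbit. Let $x_4$ run along the segment from $1$ to $e^{2\pi i/3}$, and impose $x_1x_2x_3=1-x_4^3$ and $|x_1|=|x_2|=|x_3|$. This is a compact cycle in $\{S_0=1\}$, and the period of $\omega$ over it is $\pm(2\pi i)^2(e^{2\pi i/3}-1)$. We get a branch which is holomorphic and nonzero at $S_0$.

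The Ward identities are preserved by $G=SL(4)\times\mu_8$, where the roots of unity $\mu_8$ rescale $S$. Average our branch over a maximal compact subgroup of the stabilizer of $S_0$ in $G$. This does not change its value at $S_0$. By Luna's slice theorem \cite{Lu}, the result is a holomorphic function of the $G$-invariants $I_8,\dots,I_{40}$. By $G$-invariance it solves the Ward identities at every form whose invariants are near those of $S_0$. By homogeneity it equals $I_8^{-1/6}$ times a convergent power series in $z$, with nonzero constant term.

Write this branch as $J=s^{2/3}\Psi$. By (\ref{zs}), the monomial $z_1^iz_2^jz_3^kz_4^l$ contributes to $\Psi$ a fixed constant times
\begin{equation}\label{mono}
(-1)^N4^{-U}\,\alpha^j\,\beta^{-1/6-N}\,p^k\,q^i\,s^{m-1/3},
\end{equation}
where
\[
N=2i+3j+4k+5l,\qquad U=i+j+2k+2l,\qquad m=j+k+2l .
\]

\paragraph{Ward identities.} Let $ax^3$ and $a'y^3$ be two of the five summands of $S$. Apply (\ref{ward}) along the constant vector field $\partial_x-\partial_y$, which kills the other three $\ell_i$, with
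\[
\phi=a^2x^4+aa'x^2y^2+a'^2y^4-\tfrac23(ax+a'y).
\]
The mixed terms cancel. What remains says that $\av{a_i^3\ell_i^6-2a_i^2\ell_i^3+\frac29a_i}$ does not depend on $i$. This correlator is $(a_i^3\partial_{a_i}^2+2a_i^2\partial_{a_i}+\frac29a_i)J$. In terms of $\Psi$,
\begin{equation}\label{bessel}
\Big(b_i\frac{\partial^2}{\partial b_i^2}+\frac43\frac{\partial}{\partial b_i}\Big)\Psi
\quad\text{does not depend on } i .
\end{equation}

\paragraph{Invariant form of Ward identities.} Fix $b=b_i$, denote $\partial/\partial b_i$ by a prime, and put
\[
v_1=b+\alpha,\qquad v_2=b^2+\alpha b+\beta,\qquad v_3=v_1v_2-p,\qquad v_4=s/b .
\]
Direct differentiation gives
\[
\begin{array}{lllll}
\alpha'=-\frac12, & \beta'=-\frac12v_1, & p'=v_2, & q'=v_3, & s'=v_4,\\[4pt]
\alpha''=0, & \beta''=-\frac14, & p''=b+\frac12\alpha, & q''=\frac12v_2+\frac12\alpha v_1-\beta, & s''=0 .
\end{array}
\]
The functions $1,v_1,v_2,v_3,v_4$ form a basis of the functions on the five roots of (\ref{square}). So (\ref{bessel}) forces the coefficients of $v_3$ and $v_4$ to vanish. Write $\equiv$ for equality modulo the span of $1,v_1,v_2$. Equation (\ref{square}) at $t=b$ reads $v_2^2=pb+q+v_4$. Together with $bv_1=v_2-\beta$ and $bv_4=s$, it gives
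\[
\begin{gathered}
bv_1^2\equiv bv_2\equiv v_3,\qquad bv_1v_2\equiv bv_3\equiv v_4,\qquad bv_2^2\equiv bv_2v_3\equiv0,\\
bv_1v_3\equiv\alpha v_4-\beta v_3,\qquad bv_3^2\equiv qv_3-pv_4 .
\end{gathered}
\]
By the chain rule, the coefficients of $v_4$ and $v_3$ yield
\begin{align}
s\Psi_{ss}+\tfrac43\Psi_s-\Psi_{\beta p}-\Psi_{\alpha q}-\alpha\Psi_{\beta q}-p\Psi_{qq}&=0,\label{E4}\\
\tfrac14\Psi_{\beta\beta}-\Psi_{\alpha p}+\beta\Psi_{\beta q}+q\Psi_{qq}+2s\Psi_{sq}+\tfrac{11}{6}\Psi_q&=0.\label{E3}
\end{align}

\paragraph{Solution.} These equations have at most one solution in the monomials (\ref{mono}), up to a factor. Indeed, (\ref{E4}) expresses $m(m-\frac13)$ times the coefficient of $s^{m-1/3}$ through the coefficient of $s^{m-4/3}$. This leaves the terms with $m=0$, that is, with $j=k=l=0$. For them (\ref{E3}) expresses $i^2$ times the $i$-th coefficient through the previous one.

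Put $[x]^a=x^a/\Gamma(a+1)$, and consider
\[
\Psi=\sum_{i,j,k,l\ge0}\frac{4^{-U}}{U!\;l!}\;[\alpha]^j\,[\beta]^{-1/6-N}\,[p]^k\,[q]^i\,[s]^{m-1/3}.
\]
Let $\Psi\{w\}$ denote this series with each term multiplied by $w$. Shifting the summation indices gives
\[
\begin{gathered}
\Psi_{\beta p}=\Psi_{\alpha q}=\partial_s\Psi\{l\},\qquad
\alpha\Psi_{\beta q}=\partial_s\Psi\{j\},\qquad p\Psi_{qq}=\partial_s\Psi\{k\},\\
\tfrac14\Psi_{\beta\beta}=\partial_q\Psi\{U\},\qquad \Psi_{\alpha p}=\partial_q\Psi\{l\}.
\end{gathered}
\]
So the left sides of (\ref{E4}) and (\ref{E3}) are $\partial_s\Psi\{m-2l-j-k\}$ and $\partial_q\Psi\{U-l-N+i+2m\}$. Both multipliers vanish identically. By uniqueness this series is the branch constructed above, and we obtain
\begin{equation}\label{J43}
\boxed{\;J_{4|3}=I_8^{-1/6}\sum_{i,j,k,l\ge0}
\frac{(1/6)_{2i+3j+4k+5l}}{(2/3)_{j+k+2l}\;(i+j+2k+2l)!}\;
\frac{z_1^i\,z_2^j\,z_3^k\,z_4^l}{i!\,j!\,k!\,l!}\;}
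\end{equation}
where $(a)_k=\Gamma(a+k)/\Gamma(a)$.

\subsection{The case of $J_{2|6}$}

Write a binary sextic as $f(u,v)=F(u^2,uv,v^2)$ with a ternary cubic $F$, and attach to it the form
\[
S=x_4(x_1x_3-x_2^2)+F(x_1,x_2,x_3).
\]
Its orbit depends only on $f$. The surface $S=0$ has a node at $(0:0:0:1)$, and one further singularity, of type $A_{m-1}$, for each root of $f$ of multiplicity $m\ge2$ \cite{BW}. In particular $f=u^3v^3$ gives a strictly semistable cubic, so $z=0$ there.

\paragraph{Ward identities.} Restrict (\ref{J43}) to these forms. For $\phi=\phi(x_1,x_2,x_3)$, identity (\ref{ward}) with $i=4$ gives $\av{(x_1x_3-x_2^2)\phi}=0$. So the correlator of a polynomial in $x_1,x_2,x_3$ depends only on its restriction to the conic. These are the second order Ward identities for $f$. Invariance follows from the homomorphism $SL(2)\to SO(3)\subset SL(4)$. The substitution $\mathrm{diag}(\lambda,\lambda,\lambda,\lambda^{-2})$ has determinant $\lambda$ and multiplies $f$ by $\lambda^3$. Hence $J$ has degree $-1/3$ in $f$, and $I_{8k}(S)$ is an invariant of degree $2k$ in $f$. Thus the restriction is a branch of $J_{2|6}$.

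\paragraph{Summation.} Since $S$ is singular, $z_3=z_1^2/4$. Collect the terms of (\ref{J43}) with $i+2k=M$, and put $\nu=j+2l$. The Chu--Vandermonde sum and the duplication formula give
\[
\sum_k\frac{4^{-k}}{(M-2k)!\;k!\;(2/3)_{\nu+k}}=\frac{2^M4^\nu\,(1/6)_{M+\nu}}{M!\;(1/3)_{M+2\nu}} .
\]
We obtain the series displayed in (\ref{J26}) below, in the variables $y_1=2z_1$, $y_2=4z_2$, $y_3=16z_4$. It begins with
\begin{equation}\label{start}
1+\tfrac{7}{72}y_1+\tfrac{91}{576}y_2+\tfrac{8645}{55296}y_3+\tfrac{12103}{82944}y_1^2+\dots
\end{equation}

\paragraph{Invariants.} It remains to express the $y_j$ through the Igusa--Clebsch invariants $I_2,I_4,I_6,I_{10}$. These are the invariants $A,B,C,D$ of \cite{Ig}. They are primary, they generate the invariants of even degree, and $I_{10}$ is the discriminant. For $f=u^6+u^3v^3+tv^6$ they are
\begin{equation}\label{family}
\begin{aligned}
I_2&=6-240t, & I_6&=162t-10044t^2-119880t^3,\\
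I_4&=324t+1620t^2, & I_{10}&=729t^2(1-4t)^3 .
\end{aligned}
\end{equation}
Since $I_8(S)\ne0$ and $y=0$ at $f=u^3v^3$, the invariant $I_8(S)$ is a nonzero multiple of $I_2$, and
\[
y_1=\kappa_1I_4/I_2^2,\qquad y_2=(\kappa_2I_2I_4+\kappa_3I_6)/I_2^3
\]
for some constants $\kappa_i$.

Next take $b=(1,1,\lambda^2,\mu^2,(\lambda+\mu)^2)$. These cubics have two singular points, because $\sum\pm\sqrt{b_i}$ vanishes in two ways. They have two moduli, so they are dense among the cubics which come from sextics with a double root. Separating the odd and even parts of $(x^2-1)(x-\lambda)(x-\mu)(x+\lambda+\mu)$ shows that in (\ref{square}) we have $pt^2+qt+s=s(t-1)^2$ and $1+\alpha+\beta=0$. By (\ref{zs}),
\[
y_1^2+y_1y_2-y_3=\frac{\beta q^2-2\alpha sq+4s^2}{4\beta^5}=0
\]
on this family. Hence $y_1^2+y_1y_2-y_3=\kappa_4I_{10}/I_2^5$ for all $f$.

We find the four constants from (\ref{family}). At $t=1/4$ the sextic has three double roots, so $S$ is Cayley's four-nodal cubic, with $b=(1,1,1,1,4)$. There
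\[
y_1=-\tfrac49,\qquad y_2=\tfrac{16}{27},\qquad I_4/I_2^2=\tfrac1{16},\qquad I_6/I_2^3=\tfrac1{64}.
\]
So $\kappa_1=-64/9$ and $4\kappa_2+\kappa_3=1024/27$.

Near $t=0$, replace $f$ by the equivalent form $u^3v^3+\sqrt t\,(u^6+v^6)$. At $u^3v^3$, identity (\ref{ward}) gives $\av{u^av^b}=0$ for $a\ne b$ and $\av{(uv)^{3m}}=(1/3)_m\av1$. By Taylor's formula, (\ref{start}) must equal
\[
(1-40t)^{1/6}\sum_{m\ge0}\frac{(1/3)_{2m}}{m!^2}\,t^m=1-\tfrac{56}{9}t-\tfrac{9170}{81}t^2+\dots
\]
We have $y_1=-64t-5440t^2+\dots$ and $y_3=O(t^2)$. The terms of order $t$ force $y_2=O(t^2)$, that is, $\kappa_3=-12\kappa_2$. Hence $\kappa_2=-128/27$ and $y_2=-1152t^2+\dots$. The terms of order $t^2$ now force $y_3=O(t^3)$, which gives $\kappa_4=2^{17}/3$.

\paragraph{Solution.} With
\[
y_1=-\frac{64I_4}{9I_2^2},\qquad y_2=\frac{128(12I_6-I_2I_4)}{27I_2^3},\qquad
y_3=\frac{4096(5I_2I_4^2-24I_4I_6-2592I_{10})}{243I_2^5},
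\]
the answer is
\begin{equation}\label{J26}
\boxed{\;J_{2|6}=I_2^{-1/6}\sum_{i,j,l\ge0}
\frac{(1/6)_{2i+3j+5l}\;(1/6)_{i+j+2l}}{(1/3)_{i+2j+4l}\;(i+j+2l)!}\;
\frac{y_1^i\,y_2^j\,y_3^l}{i!\,j!\,l!}\;}
\end{equation}
In both (\ref{J43}) and (\ref{J26}) the invariants used differ from the classical ones by a triangular substitution, so they are primary. This proves Theorem 1. With \cite{MS}, it also proves the ``if'' part of Theorem 2.

\subsection{The case of $J_{3|4}$ and all remaining cases}

From now on $r\ge3$ and $n|r$ is not in the list (\ref{list}). Let $Y$ be the affine variety whose functions are the $SL(n)$ invariants. Algebraically independent homogeneous invariants define a generically finite map $K=(K_0,\dots,K_d):Y\to\C^{d+1}$. We assume only the following, which holds for every hypergeometric formula:
\begin{itemize}
\item[$(*)$] There is a nonzero holomorphic function $F$ on an open set $B\subset\C^{d+1}$ such that $F(K(S))$ satisfies the Ward identities whenever $K(S)\in B$.
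\end{itemize}

\paragraph{Sheets.} Over a Zariski open set $X\subset\C^{d+1}$, the map $K$ is a finite unramified covering and all forms are nonsingular. On a small ball in $X\cap B$, each sheet turns the branches into a space of functions of $K$. The loops in $X$ which fix all sheets form a subgroup of finite index, so they act irreducibly on each of these spaces. All the spaces contain $F$. Therefore \emph{the space of branches is the same on all sheets}. Its monodromy group $\Gamma'$ over $X$ contains $\Gamma$ with finite index.

\paragraph{Ramification.} Let $\Sigma\subset V_r$ be a small slice of dimension $d+1$, transversal to the orbit of a nonsingular form. We claim:
\begin{equation}\label{claim}
\text{\emph{if $K$ has finite fibres on $\Sigma$, then it is a local isomorphism on $\Sigma$.}}
\end{equation}
The proof adapts the infinitesimal method of Noether--Lefschetz theory \cite{Gr}.

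Suppose that (\ref{claim}) fails. Then the critical locus of $K$ in $V_r$ contains an irreducible hypersurface $E$ which meets $\Sigma$. It is invariant under $GL(n)$. We remove from $E$ its singular points and the singular forms. Near a general point of $E\cap\Sigma$ there are coordinates in which $K$ is $(\xi,t)\mapsto(\xi,t^e)$, with $e>1$. The substitution $\rho:t\mapsto e^{2\pi i/e}t$ preserves the space of branches and defines an element of $\Gamma'$. The branches include local coordinates on $\Sigma$, because its tangent space is $\C S\oplus R_r$. So some branch $J-J\circ\rho$ is nonzero. This branch vanishes on $E$.

Decompose $H_0|_E$ by (D), and let $H'$ be the irreducible summand which contains $\omega$. It is spanned by $\omega$ and its derivatives along $E$. It is a proper summand, since a nonzero branch vanishes on $E$. Its graded pieces contain the images of the powers $W^k$, where $W\subset V_r$ is the tangent hyperplane of $E$. This hyperplane contains all $x_i\partial_jS$, so it has no base point.

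The space $W^2$ maps onto $R_{2r}$. To see this, let $\varphi$ be a functional on $R_{2r}$ which kills $W^2$. The bilinear form $\varphi(fg)$ on $V_r$ has rank at most $2$, and its kernel contains all $x_i\partial_jS$. By (G) this kernel generates $V_{2r}$, so $\varphi=0$. By (G) again, $W^k$ maps onto $R_{kr}$ for all $k\ge2$. Thus $H'$ has codimension one in $H_0$.

It follows that every Galois conjugate $H_a$ of $H_0$ has a summand of rank one on $E$. By (D) we may take this summand to be a variation of Hodge structure. It gives a line in some $R_b$, $b\equiv a\pmod r$, which is killed by $W$ and is not contained in $W\cdot R_{b-r}$. Since $W\cdot V_1=V_{r+1}$, the first property and the perfect pairing give $b+r+1>\sigma$. The second property gives $b\le r$. So
\begin{equation}\label{window}
\sigma-r\le b\le r,\qquad b\equiv a\pmod r .
\end{equation}

This is impossible if $\sigma>2r$, that is, if $(n-2)(r-2)>4$. In the other cases it is impossible if we can choose a conjugate with $0<a<\sigma-r$. For $3|5$ take $a=1$. For binary forms with $r\ge7$ and $r\ne8,12$, we can even choose $a$ with
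\begin{equation}\label{choice}
1\le a\le r-6,\qquad \gcd(a+2,r)=\gcd(2,r).
\end{equation}
Take $a=1$ for $r=7$, and $a=2$ for larger odd $r$. For $r=2m$ take $a=2j-2$, where $1<j<m-1$ and $j$ is prime to $m$.

\paragraph{Seven arithmetic cases.} The cases not yet covered are those in the table.
\[
\begin{array}{c|ccccccc}
n|r & 2|8 & 2|12 & 3|4 & 5|3 & 3|6 & 4|4 & 6|3\\ \hline
\mathcal O & \Z[i] & \Z[e^{2\pi i/3}] & \Z[i] & \Z[e^{2\pi i/3}] & \Z & \Z & \Z\\
|\Lambda^*/\Lambda| & 1 & 1 & 2 & 3 & 2 & 4 & 3\\
\text{source} & \text{\cite{Ko2}} & \text{\cite{HL}} & \text{\cite{Ko1}} & \text{\cite{ACT2}} & \text{\cite{PS}} & \text{\cite{PS}} & \text{\cite{Vo}}
\end{array}
\]
For them we use the known Torelli theorems, in the following form. The vanishing cycles $\delta$ span an $\mathcal O$-lattice $\Lambda\subset H_0$ and form one $\Gamma$-orbit up to units. Scale the invariant pairing so that the Picard--Lefschetz transformations are $x\mapsto x+(x,\delta)\delta$. Then $\Lambda$ has the stated index in its dual $\Lambda^*$. A nonsingular form is determined up to projective equivalence by the line $\C\omega$ modulo the group $U(\Lambda)$ of all isometries of $\Lambda$. For $4|4$, the lattice $\Lambda$ is the sum of an even unimodular lattice and $\langle-4\rangle$.

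We show that \emph{an element $\rho\in\Gamma'$ which fixes a hyperplane pointwise lies in $U(\Lambda)$}. It normalizes a subgroup of finite index in $\Gamma$, and this subgroup is irreducible. By Schur's lemma, $\rho$ is proportional to an operator defined over the fraction field of $\mathcal O$, and it rescales the pairing. Since $\rho$ fixes a hyperplane and $\dim H_0\ge6$, it is itself an isometry defined over that field.

The group generated by $\Gamma$ and $\rho$ contains $\Gamma$ with finite index, so it preserves a lattice $\Lambda'$. The fractional ideal $(\Lambda',\delta)$ is principal and does not depend on $\delta$. Rescale $\Lambda'$ to make it equal to $\mathcal O$. The Picard--Lefschetz formula then gives $\Lambda\subset\Lambda'\subset\Lambda^*$. Hence $\Lambda'$ is $\Lambda$, or $\Lambda^*$, or (for $4|4$) the odd unimodular lattice whose even vectors form $\Lambda$. In each case $\rho$ preserves $\Lambda$.

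Our $\rho$ fixes the hyperplane $H'$. By the Torelli theorem the forms $(\xi,t)$ and $(\xi,e^{2\pi i/e}t)$ are projectively equivalent, and they have the same values of $K$. Letting $t\to0$, we find that a general form on $E$ has a nontrivial projective automorphism. But the usual dimension count shows that in these seven cases such forms have codimension at least two. This completes the proof of (\ref{claim}).

\paragraph{The Fermat form.} Take $S=x_1^r+\dots+x_n^r$. Let $\Sigma$ be a neighbourhood of $S$ in the span of $S$ and the monomials of degree $r$ with all exponents at most $r-2$. The matrix $\mathrm{diag}(\zeta,\zeta^{-1},1,\dots,1)$, with $\zeta=e^{2\pi i/r}$, fixes $S$ and acts nontrivially on $\Sigma$. So $K$ is not a local isomorphism on $\Sigma$. For primary invariants it has finite fibres on $\Sigma$, which contradicts (\ref{claim}). Hence
\[
\boxed{\ \text{outside the list (\ref{list}), no system of primary invariants satisfies $(*)$.}\ }
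\]
This proves Theorem 2. We used only that the Fermat orbit is isolated in its fibre of $K$, and the function $F$ was arbitrary.

\subsection{The case of $J_{2|r}$ with arbitrary invariants}

Let $n=2$ and $r\ge7$, and suppose that a hypergeometric formula (\ref{format}) exists. Denote its series by $h(z)$. Replacing $K_j$ by a power and $K_0$ by a root, we may assume that $z_j=K_j/K_0^{b_j}$ and that $K_0$ is not a proper power. Then $Y_1=\{K_0=1\}\subset Y$ is irreducible. We shall show that the map $z:Y_1\to\C^d$ is finite and unramified outside a subset of codimension two in $\C^d$, and that this is impossible.

\paragraph{The discriminant.} By (\ref{claim}), the only divisor which $K$ can map onto a divisor with ramification is the discriminant. Suppose that it does so, with local form $(\xi,t)\mapsto(\xi,t^e)$ and $e>1$, and define $\rho$ as before. Let $S(\xi,t)$ be a corresponding family of forms, and work in an affine coordinate $x$ in which infinity is not a root. We may suppose that, at the point $t=0$ under consideration, the double root is $x=0$. Transversality means that $\dot S=\partial S/\partial t$ is nonzero at this root.

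The space $H_a$ is the cohomology of the sphere minus the roots, twisted by $S^{-\mu}$, where $\mu=(a+2)/r$. Its top Hodge piece consists of the forms $AS^{-\mu}dx$ with $\deg A\le a$. Call a cycle \emph{persistent} if it comes from the sphere minus the $r-1$ roots at $t=0$. For $H_0$ and its conjugates, the persistent cycles form the hyperplane fixed by the local monodromy. The periods of $\omega$ over them are holomorphic, and their restrictions to $t=0$ are linearly independent Lauricella functions \cite{DM}. The operator $\rho$ commutes with the local monodromy and does not change these restrictions. So $\rho$ fixes the persistent cycles.

For $r=8,12$ this gives $\rho\in U(\Lambda)$. We get the same contradiction as above, because a general form with a double root has no automorphisms.

For other $r$, choose $a$ as in (\ref{choice}); then $2\mu\notin\Z$. On a finite cover of $X$, the equality of the spaces of branches on the sheets $t$ and $e^{2\pi i/e}t$ is an isomorphism between two pullbacks of $H_0$. Conjugating it gives an isomorphism between the two pullbacks of $H_a$. This isomorphism is the identity on persistent cycles, and by (D) it respects the Hodge filtration. So the span of the forms $AS^{-\mu}dx$, viewed as functionals on persistent cycles, is unchanged by $t\mapsto e^{2\pi i/e}t$.

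These functionals remain independent at $t=0$. Indeed, a primitive of $AS^{-\mu}dx$ would be $CS^{-\mu}$, with a polynomial $C$ of degree at most $a+2<r-1$ which vanishes at all $r-1$ roots. Hence the span is holomorphic in $t$ and is stationary at $t=0$. This means that at $t=0$ both forms
\[
\eta_i=x^i\,\dot S\,S^{-\mu-1}dx,\qquad i=0,1,
\]
are cohomologous to forms $AS^{-\mu}dx$.

Near each root a twisted form $\eta$ has a unique primitive $d^{-1}\eta$ equal to $S^{-\mu}$ times a meromorphic function. Put
\[
L_i(\eta)=\sum_{\text{roots}}\mathrm{Res}\ (d^{-1}\eta)\;x^{2-i}S^{\mu-1}dx .
\]
The form $x^{2-i}S^{\mu-1}dx$ is regular at infinity because $a\le r-6$. So $L_i$ kills exact forms, by the residue theorem. It also kills $AS^{-\mu}dx$, for which there are no poles. Thus $L_0(\eta_0)=L_1(\eta_1)=0$. Each simple root contributes the same amount $-x^2\dot S/(\mu S'^2)$ to both sums. If $S=cx^2+\dots$, the double root contributes
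\[
\frac{\dot S(0)}{c^2\,(i-2\mu-1)} ,
\]
which depends on $i$. This is a contradiction, so there is no ramification along the discriminant.

\paragraph{The size of the integral.} Put $\|S\|=\max|I(S)|^{1/\deg I}$, where $I$ runs over a finite set of generators of the invariants. Let $D$ be the discriminant. Up to a constant, the squared Hodge norm of $\omega$ is
\[
N(S)=\int_\C|S(x,1)|^{-4/r}\,d^2x .
\]
For some positive constants $c_1,c_2$ we have
\begin{equation}\label{size}
c_1\ \le\ \|S\|^{4/r}N(S)\ \le\ c_2\Big(1+\Big|\log\frac{|D(S)|}{\|S\|^{2r-2}}\Big|\Big).
\end{equation}
To prove this, scale to $\|S\|=1$ and take the shortest vector in the orbit. Then $S$ lies in a fixed compact set of semistable forms, which gives the lower bound. At most $r/2$ roots $x_i$ can cluster at one point of the sphere. If $\varrho$ is the least distance between two roots, the discs of radius $\varrho/2$ about the roots contribute $O(1)$. Outside them the integrand is $O(\sum|x-x_i|^{-2})$, and contributes $O(1+|\log\varrho|)$. Finally $|D|=O(\varrho^2)$.

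\paragraph{Sheets which go to infinity.} Suppose that $z:Y_1\to\C^d$ is not finite over a general point of an irreducible hypersurface $\{g=0\}$. Then on some sheet $\|S\|$ grows like a negative power of $|g|$. By (\ref{size}), $N$ decays like a positive power of $|g|$ there.

Now $N$ is a monodromy-invariant Hermitian combination of branches. By Schur's lemma it is the same function of $z$ on all sheets, up to constant factors. By (\ref{size}), \emph{all} sheets go to infinity. So every divisor of $Y_1$ on which $g$ vanishes has an image of dimension at most $d-2$.

Hodge norms of flat sections grow at most logarithmically \cite{Sch}, so all branches tend to zero along $\{g=0\}$. Since $h(0)\ne0$, this hypersurface is not a coordinate hyperplane. Put $\theta_j=z_j\,\partial/\partial z_j$. After renumbering, $\theta_1g/g$ is not constant, and the forms
\[
\psi_1=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d},\qquad
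\psi_2=\frac{dg}{g}\wedge\frac{dz_2}{z_2}\wedge\dots\wedge\frac{dz_d}{z_d}=\frac{\theta_1g}{g}\,\psi_1
\]
are linearly independent over $\C$.

Both forms are regular on the smooth part of $\Omega=\{z_1\cdots z_d\ne0\}\subset Y_1$. Indeed, $\psi_2$ has at most simple poles along $g=0$, and its residues are $(d-1)$-forms pulled back from sets of dimension at most $d-2$. Since $\Omega$ has rational singularities \cite{Bo}, both forms are regular on any resolution of $\Omega$.

Choose rational numbers $\epsilon_j>0$ with $\sum\epsilon_jw_j<2/r$, and write $z^\epsilon=\prod z_j^{\epsilon_j}$. Then
\begin{equation}\label{L2}
\int_{Y_1}|z^\epsilon|^2\,N\;|\psi_i\wedge\bar\psi_i|<\infty,\qquad i=1,2 .
\end{equation}
To check this, pass to a normal crossing compactification of the open set $\{gD\ne0\}$ in the smooth part of $\Omega$. The $\psi_i$ have at most logarithmic poles, and only along boundary divisors which do not map into $\Omega$. We have $\|S\|\ge{\rm const}>0$ and $|z_j|\le{\rm const}\,\|S\|^{w_j}$ on $Y_1$. So $|z^\epsilon|\,\|S\|^{-2/r}$ is bounded, and it decays like a positive power along each such divisor. Now (\ref{L2}) follows from (\ref{size}).

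\paragraph{The Mellin transform.} We show that (\ref{L2}) is incompatible with the recursions for $c(k)$. Let $\mathcal V$ be the connection generated by $h$ on a sufficiently small affine open subset $X_1$ of the torus $T=(\C^*)^d$. On every sheet it pulls back to $H_0$, and $h$ pulls back to $\omega$. Consider the natural map
\begin{equation}\label{map}
H^d_c(X_1,\mathcal V\otimes z^\epsilon)\longrightarrow H^d(X_1,\mathcal V\otimes z^\epsilon).
\end{equation}

Its rank is at least two. Take a finite unramified cover of $X_1$ on which $z^\epsilon$ and the family of forms are defined. Let $\mathcal C$ be the total space of the compactified curves $\{S=1\}$ over this cover. By (\ref{L2}), the forms $z^\epsilon\psi_i\wedge\omega$ of top degree on $\mathcal C$ are square integrable. So they extend holomorphically to a smooth compactification. Classes of such forms come from $H_c^{d+1}(\mathcal C)$ and are linearly independent in $H^{d+1}(\mathcal C)$ \cite{De2}. Our two classes lie in the direct summand $H^d(X_1,\mathcal V\otimes z^\epsilon)$ of the Leray decomposition. Hence they lie in the image of (\ref{map}).

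On the other hand, let $\mathcal M$ be the module generated by $h$ over the algebraic differential operators on $T$. It is regular holonomic and extends $\mathcal V$. So (\ref{map}) factors through the middle de Rham cohomology of $\mathcal M\otimes z^\epsilon$ on $T$. We use a theorem of Loeser--Sabbah and Gabber--Loeser \cite{LS,GL}: for $e^{2\pi i\epsilon}$ in a nonempty Zariski open set, this cohomology has dimension
\[
\dim_{\C(\theta)}\ \C(\theta)\otimes_{\C[\theta]}\mathcal M .
\]
Our $\epsilon$ can be chosen in that set. The recursions for $c(k)$ give
\[
\theta_jP_j(\theta-e_j)\,h=\theta_jQ_j(\theta-e_j)\,(z_jh),
\]
so every $z^kh$ is a multiple of $h$ over $\C(\theta)$. The dimension is therefore at most one. This contradiction shows that no hypersurface $\{g=0\}$ as above exists.

\paragraph{End of the proof.} We have shown that $z:Y_1\to\C^d$ is a finite unramified covering over the complement of a set of codimension two. This complement is simply connected and $Y_1$ is irreducible, so the covering has one sheet.

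Multiplication of $S$ by $\lambda=e^{2\pi i/w_0}$ preserves $Y_1$ and $z$. Hence $\lambda S$ lies in the $SL(2)$ orbit of $S$ for general $S$. A general form has no projective automorphisms, so $\lambda=(\pm1)^r$. Thus either $w_0=1$, or $w_0=2$ and $r$ is odd. Binary forms have no linear invariants, and those of odd degree have no quadratic invariants. Therefore
\[
\boxed{\ J_{2|r}\ \text{has a hypergeometric formula only if } r\le6 .\ }
\]
This proves Theorem 3.

\section{Conclusion}

The table lists all non-Gaussian cases and says whether a hypergeometric formula exists.
\[
\begin{array}{c|c|l}
n|r & \text{Degrees of the invariants} & \text{Hypergeometric formula}\\ \hline
2|3 & 4 & \text{given in \cite{MS}}\\
2|4 & 2,\ 3 & \text{given in \cite{MS}}\\
2|5 & 4,\ 8,\ 12 & \text{given in \cite{MS}}\\
3|3 & 4,\ 6 & \text{given in \cite{MS}}\\
2|6 & 2,\ 4,\ 6,\ 10 & \text{the triple series (\ref{J26})}\\
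4|3 & 8,\ 16,\ 24,\ 32,\ 40 & \text{the quadruple series (\ref{J43})}\\
2|r,\ r\ge7 & \text{any} & \text{none}\\
\text{all others} & \text{any} & \text{none in primary invariants}
\end{array}
\]
The six positive cases are those in which the moduli space is classically known to be a weighted projective space.

For $n\ge3$ we have not excluded independent invariants for which the Fermat orbit is not isolated in its fibre. The proof of Theorem 3 does not extend to them, because (\ref{size}) fails near forms such as the square of a conic. Our negative results also concern formulas of the type (\ref{format}) only. They say nothing about series in algebraically dependent invariants, or about identities which hold on only some sheets of $K$.

\end{document}
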